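\documentclass[10pt]{amsart}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{uthma}{Theorem A}
\newtheorem*{uthmb}{Theorem B}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathcal R}
\newcommand{\LQ}{\mathrm{LQ}}
\newcommand{\Idem}{\mathrm{Idem}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\End}{\mathrm{end}}
\newcommand{\wI}{\widetilde I}

\title{A note on killing idempotent ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
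\setcounter{tocdepth}{1}

\begin{abstract}
We give a short proof of the theorems of Hebestreit and Scholze that classify the $\pi_0$-surjective localisations of an animated commutative ring or connective $\E_k$-ring by idempotent ideals. It rests on the observation that the rings in which an idempotent ideal becomes zero are closed under limits, so that there is an initial one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the almost ring theory of Faltings \cite{Fal} and of Gabber and Ramero \cite{GR}, one fixes an idempotent ideal $I$ in a commutative ring $R$ and discards the modules that it annihilates. For flat $I$ the theory owes its good homological behaviour to the equivalence $R/I\otimes^{\mathbb L}_R R/I\simeq R/I$. Hebestreit and Scholze showed in \cite{HS} that flatness can be dropped if $R/I$ is replaced by a suitable derived ring. This note gives a simpler proof of their two main theorems, which we now recall.

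Call a map $A\to B$ of animated commutative rings or of $\E_k$-rings a \emph{localisation} if the multiplication $B\otimes_AB\to B$ is an equivalence, the tensor product being derived. For connective $A$, write $\LQ_A$ for the full subcategory of rings under $A$, of the same kind as $A$, on the localisations $\varphi\colon A\to B$ with $B$ connective and $\pi_0\varphi$ surjective. Write $\Idem(\pi_0A)$ for the set of two-sided ideals $I\subseteq\pi_0A$ with $I^2=I$, ordered by inclusion.

\begin{uthma}[Hebestreit--Scholze]
For every animated commutative ring $R$, sending $\varphi$ to $\ker(\pi_0\varphi)$ defines an equivalence of categories
\[\LQ_R\longrightarrow\Idem(\pi_0R).\]
Its inverse takes $I$ to the limit of the Amitsur complex of $R\to\pi_0(R)/I$.
\end{uthma}

\begin{uthmb}[Hebestreit--Scholze]
For every $1\leq k\leq\infty$ and every connective $\E_k$-ring $A$, sending $\varphi$ to $\ker(\pi_0\varphi)$ defines an equivalence of categories
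\[\LQ_A\longrightarrow\Idem(\pi_0A).\]
Its inverse takes $I$ to the cofibre $A/I^\infty$ of
\[I^\infty=\lim_n\wI^{\otimes_An}\longrightarrow A,\qquad\text{where}\quad\wI=\fib\bigl(A\to\pi_0(A)/I\bigr),\]
and $\pi_iI^\infty\to\pi_i(\wI^{\otimes_An})$ is an isomorphism for $n>i+1$.
\end{uthmb}

The transition maps in the tower apply $\wI\to A$ to one of the tensor factors. Our argument works for any choice of these factors.

The proof in \cite{HS} starts from the formula for $I^\infty$, and has to show that it produces a localisation. It makes each $A/\wI^{\otimes_An}$ into an $\E_k$-ring using Smith ideals, which are set up by means of Day convolution. It proves idempotence by exchanging limits with tensor products and by a d\'evissage through free resolutions and Postnikov towers. It obtains uniqueness of maps from the theory of $\E_k$-modules, and finally lifts the result from $\E_\infty$-rings to animated rings.

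We need none of these steps, because we start from a universal property: \emph{there is an initial ring $A_I$ under $A$ in whose $\pi_0$ the ideal $I$ becomes zero.} The reason is that $I^2=I$ makes this condition stable under pullbacks. So $A_I$ is a ring of the required kind from the outset, and maps out of it are unique. In particular $A\to A_I$ is an epimorphism, which for animated commutative rings and $\E_\infty$-rings is the same as a localisation. Two short formal arguments give that conclusion for $k=1$ and for $1<k<\infty$. The formulas come last, and follow from the equivalence $B\otimes_A\wI\simeq\tau_{\geq1}B$ for $B\in\LQ_A$ with kernel $I$. No result of \cite{HS} is used.

Several of the ideas have predecessors. That modules annihilated by an idempotent ideal are closed under extensions is classical, see \cite{Jans}. As pointed out in the introduction of \cite{HS}, and carried out in the commutative case by Barthel and Heard \cite[Section 3]{BH}, it combines with the reflection theorem of \cite{RS} to produce a smashing localisation of the module category. That argument is the closest to ours, but it does not itself give the classification, the animated structure or the formulas. We apply the same closure property to rings in place of modules. Braun, Chuang and Lazarev \cite[Definition 9.1]{BCL} define the derived quotient of a dg algebra by an idempotent \emph{element} through the universal property above, and Chuang and Lazarev \cite[Section 4]{CL} prove, by a different method, that epimorphisms of dg algebras are localisations in our sense. The connectivity estimate for the tower and the use of \cite{MNN} for the Amitsur complex have counterparts in \cite{HS}. Liang \cite[Section 5.3]{Liang} has adapted the proof of \cite{HS} to more general categories with a $t$-structure. Finally, our model throughout is Quillen's plus construction, viewed as an epimorphism as in \cite{Hoyois}; see \cite{CRS} for a version for algebras over an operad.

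\section{Killing idempotent ideals}

Throughout, category means $\infty$-category, and $\R$ denotes either the category of animated commutative rings or that of connective $\E_k$-rings for some $1\leq k\leq\infty$. We call its objects \emph{rings}. Modules, which are left modules unless stated otherwise, and tensor products refer to the underlying $\E_1$-rings, and $\hom$ denotes mapping spectra.

We use the following standard facts, see \cite[Sections 3.2 and 7.1.3]{HA} and \cite[Section 25.1]{SAG}. The category $\R$ is presentable, and its forgetful functor to connective spectra is conservative and preserves limits and filtered colimits. The functor $\pi_0$ is left adjoint to the inclusion of the static rings, which are the ordinary associative rings for $k=1$ and the ordinary commutative rings otherwise. For animated commutative rings and for $k=\infty$, the coproduct in $A/\R$ is $\otimes_A$.

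Say that a ring $T$ under $A$ \emph{kills} an ideal $I\subseteq\pi_0A$ if $I$ maps to zero in $\pi_0T$. In that case $I$ annihilates all homotopy groups of $T$.

\begin{proposition}\label{kill}
For every ring $A$ and every $I\in\Idem(\pi_0A)$ there is a ring $A_I$ under $A$ such that for all $T\in A/\R$
\[\Map_{A/\R}(A_I,T)\simeq\begin{cases}\ast&\text{if $T$ kills $I$,}\\ \emptyset&\text{otherwise.}\end{cases}\]
The map $\pi_0A\to\pi_0A_I$ is surjective with kernel $I$.
\end{proposition}

\begin{proof}
If $T$ kills $I$, then so does every ring under $T$, so the right hand side defines a functor from $A/\R$ to spaces. By the adjoint functor theorem \cite[Proposition 5.5.2.7]{HTT}, a functor from a presentable category to spaces is corepresentable if it is accessible and preserves small limits.

Let $\kappa$ be an infinite regular cardinal larger than the cardinality of $I$. A $\kappa$-filtered colimit kills $I$ if and only if one of its terms does, so our functor is accessible. That it preserves limits means that the rings killing $I$ are closed under products and pullbacks. For products this is clear. For $T=T_1\times_{T_0}T_2$ there is an exact sequence of $\pi_0A$-modules
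\[\pi_1T_0\longrightarrow\pi_0T\longrightarrow\pi_0T_1\times\pi_0T_2.\]
If the $T_j$ kill $I$, then $I$ annihilates the outer terms. So $I^2=I$ annihilates $\pi_0T$, and $T$ kills $I$.

For the last claim, $\pi_0A_I$ and $\pi_0(A)/I$ corepresent the same functor on static rings under $A$.
\end{proof}

In particular $A\to A_I$ is an \emph{epimorphism}: all mapping spaces out of $A_I$ in $A/\R$ are empty or contractible.

\begin{lemma}\label{epi}
An epimorphism $A\to B$ of animated commutative rings, of connective $\E_\infty$-rings or of connective $\E_1$-rings is a localisation.
\end{lemma}

\begin{proof}
In the first two cases the multiplication is the codiagonal of $B$ in $A/\R$. Mapping it into $T$ gives the diagonal of an empty or contractible space, so it is an equivalence.

For $\E_1$-rings, recall that the space of $A$-module structures on a spectrum $N$ is the space of $\E_1$-maps $A\to\End(N)$, naturally in $A$ \cite[Corollaries 4.7.1.41 and 4.7.1.42]{HA}. Since $A$ and $B$ are connective, we may replace $\End(N)$ by its connective cover. The fibre of the restriction map $\Mod(B)^\simeq\to\Mod(A)^\simeq$ over an $A$-module $N$ is therefore $\Map_{A/\R}(B,\tau_{\geq0}\End(N))$, which is empty or contractible. Hence $\mathrm{Aut}_B(N)\to\mathrm{Aut}_A(N)$ is an equivalence for every $B$-module $N$, and on fundamental groups this gives
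\[\pi_1\hom_B(N,N)\xrightarrow{\ \cong\ }\pi_1\hom_A(N,N).\]
Taking $N=X\oplus\Sigma^jY$ for all $j\in\mathbb Z$ and passing to summands shows that $\hom_B(X,Y)\simeq\hom_A(X,Y)$ for all $B$-modules $X$ and $Y$. So restriction of scalars is fully faithful, and the counit $B\otimes_AB\to B$ is an equivalence.
\end{proof}

\section{Proof of the main results}

One computation gives both the uniqueness of a localisation with given kernel and the formula for it. We abbreviate $\wI^{\otimes_An}$ to $\wI^n$, so that $\wI^0=A$.

\begin{lemma}\label{fibre}
Let $\varphi\colon A\to B$ lie in $\LQ_A$, and put $I=\ker(\pi_0\varphi)$ and $F=\fib(\varphi)$.
\begin{enumerate}
\item The ideal $I$ is idempotent.
\item In the diagram
\[F\longleftarrow F\otimes_A\wI^n\longrightarrow\wI^n\]
induced by $\wI\to A$ and $F\to A$, the left map is an equivalence and the right map has $n$-connective cofibre. In particular, the right map is bijective on $\pi_i$ for $n>i+1$.
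\item Every map $B\to B'$ in $\LQ_A$ whose target also has kernel $I$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
As $C=\pi_0(A)/I=\pi_0B$ is a $B$-module, we have $B\otimes_AC\simeq B\otimes_AB\otimes_BC\simeq C$. It follows that
\[F\otimes_AC\simeq0\qquad\text{and}\qquad B\otimes_A\wI\simeq\fib(B\to C)=\tau_{\geq1}B,\]
the latter as right $A$-modules. Since $\wI$ is connective with $\pi_0\wI=I$, the second formula gives $I/I^2=\pi_0(B\otimes_A\wI)=0$, which is (1).

By the first formula $F\otimes_A\wI\to F$ is an equivalence, and hence by induction so is the left map in (2). The cofibre of the right map is $B\otimes_A\wI^n$. It is $n$-connective by induction, because
\[B\otimes_A\wI^{n+1}\simeq(\tau_{\geq1}B)\otimes_A\wI^n\simeq(\tau_{\geq1}B)\otimes_B(B\otimes_A\wI^n).\]

The diagram in (2) is natural in $B$, and its right hand term depends only on $I$. So a map as in (3) induces an isomorphism on all homotopy groups of the fibres, and is thus an equivalence.
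\end{proof}

\begin{proposition}\label{main}
Let $A$ be a ring.
\begin{enumerate}
\item For every $I\in\Idem(\pi_0A)$, the map $A\to A_I$ lies in $\LQ_A$.
\item Every object of $\LQ_A$ with kernel $I$ is equivalent to $A_I$ under $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
First, (1) implies (2): if $B\in\LQ_A$ has kernel $I$, then $I$ is idempotent by Lemma \ref{fibre}(1), there is a map $A_I\to B$ by Proposition \ref{kill}, and it is an equivalence by Lemma \ref{fibre}(3). For animated commutative rings and for $k=1,\infty$, statement (1) follows from Proposition \ref{kill} and Lemma \ref{epi}. It remains to deduce (1) for $1<k<\infty$ from the case $k=1$.

Let $\mathcal A$ be the category of arrows between connective $\E_1$-rings, with its pointwise tensor product. By Dunn additivity \cite[Theorem 5.1.2.2]{HA}, an $\E_{k-1}$-algebra in $\mathcal A$ is the same as a map of connective $\E_k$-rings. Let $\mathcal Q\subseteq\mathcal A$ be the full subcategory of $\pi_0$-surjective localisations. It contains the unit and is closed under tensor products, since $\pi_0$ is symmetric monoidal on connective spectra and
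\[(B\otimes B')\otimes_{A\otimes A'}(B\otimes B')\simeq(B\otimes_AB)\otimes(B'\otimes_{A'}B').\]

The inclusion $\mathcal Q\subseteq\mathcal A$ has a right adjoint $\rho$. Indeed, given $\psi\colon A\to T$ in $\mathcal A$, let $J$ be the largest idempotent ideal in $\ker(\pi_0\psi)$, that is the sum of all of them. Let $\rho\psi\colon A\to B$ be the initial $\E_1$-ring killing $J$. The factorisation $A\to B\to T$ gives a map $\rho\psi\to\psi$. Now let $\varphi\colon A'\to B'$ in $\mathcal Q$ have kernel $I'$. By (2) for $k=1$, the spaces $\Map_{\mathcal A}(\varphi,\rho\psi)$ and $\Map_{\mathcal A}(\varphi,\psi)$ are the unions of those components of $\Map(A',A)$ on which $I'$ is sent into $J$ and into $\ker(\pi_0\psi)$, respectively. These conditions agree, because the image of $I'$ generates an idempotent ideal.

Whenever the inclusion of a full symmetric monoidal subcategory has a right adjoint, this adjoint and its counit are lax symmetric monoidal \cite[Proposition 2.2.1.1]{HA}. So if $\psi$ is a map of $\E_k$-rings, then $\rho\psi\to\psi$ is a map of $\E_{k-1}$-algebras in $\mathcal A$. In other words, $A\to B\to T$ lifts to a factorisation of $\psi$ in $\E_k$-rings.

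Apply this to the initial $\E_k$-ring $T=A_I$ killing $I$, for which $J=I$. We obtain an $\E_k$-map $u\colon B\to A_I$ under $A$, and since $B$ kills $I$ there is also an $\E_k$-map $v\colon A_I\to B$ under $A$. Then $uv\simeq\mathrm{id}$ by the universal property of $A_I$ among $\E_k$-rings, and $vu\simeq\mathrm{id}$ as $\E_1$-maps by that of $B$ among $\E_1$-rings. So $u$ is an equivalence, and $A\to A_I$ is a localisation because $A\to B$ is.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{main}, the objects of $\LQ_A$ are exactly the $A_I$ with $I\in\Idem(\pi_0A)$. By Proposition \ref{kill}, the space of maps $A_I\to A_J$ under $A$ is contractible if $I\subseteq J$ and empty otherwise. This gives the equivalence of categories.

Now put $F=\fib(A\to A_I)$ and consider the map of towers of $A$-bimodules $F\otimes_A\wI^n\to\wI^n$, which for $n=0$ is $F\to A$. By Lemma \ref{fibre}(2), the first tower is constant with value $F$, and the map is bijective on $\pi_i$ for $n>i+1$. Hence $F\simeq I^\infty$ over $A$, and $\pi_iI^\infty\cong\pi_i\wI^n$ for $n>i+1$. Passing to cofibres gives $A_I\simeq A/I^\infty$.
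\end{proof}

Whether a ring under $A$ lies in $\LQ_A$, and with which kernel, depends only on the underlying $A$-bimodule under $A$. So any $\E_k$-structure that makes $A\to A/I^\infty$ a ring map and induces this bimodule structure, for instance that of \cite{HS}, agrees with ours.

\begin{proof}[Proof of Theorem A]
The first paragraph of the previous proof applies verbatim and gives the equivalence. Put $S=R_I$ and $C=\pi_0S=\pi_0(R)/I$. Since $S\otimes_RS\simeq S$, the natural map of Amitsur complexes
\[C^{\otimes_R(\bullet+1)}\longrightarrow C^{\otimes_S(\bullet+1)}\]
is an equivalence of cosimplicial animated $R$-algebras. For any algebra $C$ in a stable symmetric monoidal category with exact tensor product, the fibre of the map from the unit $\mathbf 1$ to the $n$th partial totalisation of the Amitsur complex is $\fib(\mathbf 1\to C)^{\otimes(n+1)}$, see \cite[Proposition 2.14]{MNN}. In $\Mod(S)$ this reads
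\[\fib\bigl(S\to\Tot_nC^{\otimes_S(\bullet+1)}\bigr)\simeq(\tau_{\geq1}S)^{\otimes_S(n+1)},\]
which is $(n+1)$-connective. So $S$ is the limit of the Amitsur complex in spectra, and therefore also in animated $R$-algebras.
\end{proof}

\section{Examples and remarks}

Nothing in this section is needed for the proofs above.

\begin{enumerate}
\item It is also shown in \cite{HS} that the fully faithful functor $\Mod(A_I)\to\Mod(A)$ has as its image the modules $N$ with $I\cdot\pi_*N=0$. This too follows from the universal property. Modules in the image clearly satisfy the condition. Conversely, given such an $N$, consider the spectra $X$ for which $I$ annihilates $\pi_*\hom(X,N)$. They include the sphere and are closed under shifts and sums, and also under cofibres because $I^2=I$. So all spectra qualify, and $X=N$ shows that $A\to\tau_{\geq0}\End(N)$ kills $I$. This map then factors through $A_I$, which by Proposition \ref{main}(2) is also initial among $\E_1$-rings killing $I$.

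\item One can replace the adjoint functor theorem by attaching cells in two consecutive dimensions, as in the plus construction. We spell this out for an animated commutative ring $R$. Choose generators $x_s$ of $I$ and write $x_s=\sum_ta_{st}x_t$ with $a_{st}\in I$. Let $E$ be the free $R$-module on symbols $e_s$, and define $p\colon E\to R$ and $a\colon E\to E$ by $p(e_s)=x_s$ and $a(e_s)=\sum_ta_{st}e_t$. Since $pa\simeq p$, we can extend $p$ over $M=\cof(1-a)$.

If $T$ kills $I$, then $a$ acts by zero on $\pi_*\hom_R(E,T)$, so $\hom_R(M,T)\simeq0$. If it does not, then $M\to R\to T$ is non-zero on $\pi_0$. The space of nullhomotopies of this composite is thus contractible in the first case and empty in the second, which means that
\[R_I\simeq R\otimes_{\mathbb L\mathrm{Sym}_R(M)}R.\]
Here the two maps $\mathbb L\mathrm{Sym}_R(M)\to R$ are induced by $p$ and by $0$.

\item For a map $R\to R'$ of animated commutative rings, comparing universal properties gives $R'\otimes_RR_I\simeq R'_{I'}$, where $I'$ is generated by the image of $I$. In particular $R'\otimes_RR_I\simeq R'$ if $R'$ kills $I$. The Frobenius example of \cite{HS} is an instance of this.

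\item The plus construction is related to $A_I$ by more than analogy. Let $X$ be a pointed connected space and $P$ a perfect normal subgroup of $G=\pi_1X$, and put $A=\mathbb S[\Omega X]$. The kernel $I$ of $\mathbb Z[G]\to\mathbb Z[G/P]$ is generated by the elements $g-1$ with $g\in P$. It is idempotent because $P$ is generated by commutators of its own elements and
\[ghg^{-1}h^{-1}-1=\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)g^{-1}h^{-1}.\]
An $\E_1$-map $A\to T$ is the same as a pointed map $X\to\mathrm{BGL}_1(T)$, and it kills $I$ exactly if that map kills $P$. The universal property of the plus construction $X^+$ with respect to $P$, see \cite{Hoyois}, therefore gives $A_I\simeq\mathbb S[\Omega X^+]$.
\end{enumerate}

\end{document}
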